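\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Lg}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Energy growth and resonances for many coupled oscillators with partial damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finitely many interacting particles on the circle, all driven by white noise and only some of them damped. For two particles, Dolgopyat, Fayad, Koralov and Yan proved that the rescaled speed of the undamped one converges to reflected Brownian motion. We find the limit of the whole velocity vector of the undamped particles, for any number of particles and any smooth potential. It is a Brownian motion skewed on the resonant hyperplanes, which may be dense, and its norm is a Bessel process. The skewness is non-zero for explicit potentials, already for two particles, so the interaction does survive in the limit. The proof rests on a convex Lyapunov function adapted to all the resonances at once.
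\end{abstract}

\section{Introduction}

A fast rotor exchanges very little energy with its neighbors, because the forces acting on it average out. This has two well-known consequences.

(a) \emph{Slow relaxation.} Chains of rotors with heat baths at the ends approach their steady states slowly. See \cite{CEP,CE} for three and four rotors.

(b) \emph{Energy growth.} If a forced rotor has no friction of its own, there may be no steady state. Dolgopyat, Fayad, Koralov and Yan \cite{DFKY} considered two forced particles with a $C^2$ potential, one of them damped. They proved that the absolute value of the velocity of the other converges, under diffusive scaling, to a reflected Brownian motion, and proposed the study of larger systems. To our knowledge, theirs is the only scaling limit obtained so far for this model.

Here we treat any number of particles and determine the limit of the velocities themselves. Let $r\in\R^n$ be the velocity vector of the undamped particles. Averaging fails near each hyperplane $k\cdot r=0$, $k\in\Z^n\setminus\{0\}$. Up to time $T$, the process spends a time of order $\sqrt T$ near such a resonance, where it feels a force of order one in the direction $k$. The resulting displacement is comparable to that produced by the noise. It is orthogonal to $r$, so it cannot be seen in $|r|$, but it makes one side of the hyperplane more likely than the other.

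We now give the precise setting. Let $n,m\ge1$, $\T=\R/\Z$ and $V\in C^2(\T^n\times\T^m)$. The undamped particles are described by $(r,\theta)\in\R^n\times\T^n$ and the damped ones by $(p,q)\in\R^m\times\T^m$. The energy is $H=\frac12(|r|^2+|p|^2)+V(\theta,q)$, and
\begin{equation}\label{sys}
\begin{cases}
dr=-\nabla_\theta V\,dt+dW, & d\theta=r\,dt,\\
dp=-\nabla_qV\,dt-p\,dt+dB, & dq=p\,dt,
\end{cases}
\end{equation}
where $W$ and $B$ are independent standard Brownian motions. The model of \cite{DFKY} is the case $n=m=1$.

Let $\K$ be the set of primitive vectors in $\Z^n$ whose first non-zero coordinate is positive, and put $e_k=k/|k|$. Grouping the Fourier modes in $\theta$ by direction, write
\[
V=V_0(q)+\sum_{k\in\K}U_k(\theta,q),\qquad
U_k=\sum_{j\ne0}\widehat V(jk,q)e^{2\pi ijk\cdot\theta}.
\]
We assume that
\begin{equation}\label{hyp}
\sum_{k\in\K}|k|^\delta\|U_k\|_{C^2}<\infty\quad\text{for some }\delta>0.
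\end{equation}
This holds for every $V\in C^{n+3}$. It holds for every $V\in C^2$ when $n=1$, and for every network with $C^2$ on-site potentials and $C^2$ pair potentials depending on differences of angles.

The \emph{$k$-th reduced system} is \eqref{sys} with the potential $V_0+U_k$. In that system $(e_k\cdot r,k\cdot\theta,p,q)$ is a Markov process with a single undamped degree of freedom.

\begin{theorem}\label{main}
Assume \eqref{hyp}.

\textup{(a)} For the $k$-th reduced system, the limit
\[
\beta_k=\lim_{T\to\infty}\sqrt{\frac{\pi}{2T}}\;\E\,[e_k\cdot r(T)]
\]
exists and does not depend on the initial point. Moreover, $|\beta_k|<1$ and $|\beta_k|\le C\|U_k\|_{C^2}$, with $C$ independent of $k$.

\textup{(b)} For every initial distribution in \eqref{sys}, the process $r(tT)/\sqrt T$ converges weakly in $C([0,\infty),\R^n)$, as $T\to\infty$, to the diffusion $X$ started at the origin with generator
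\[
\mathcal A=\frac1{2\rho}\dv(\rho\nabla\,\cdot\,),\qquad
\rho(x)=\prod_{k\in\K}\big(1+\beta_k\sgn(k\cdot x)\big).
\]
This diffusion solves
\begin{equation}\label{sde}
X_t=\widetilde W_t+\sum_{k\in\K}\beta_ke_kL^k_t,
\end{equation}
where $\widetilde W$ is a Brownian motion and $L^k$ is the symmetric local time of $e_k\cdot X$ at zero.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{hyp}.

\textup{(a)} $|r(tT)|/\sqrt T$ converges weakly to the $n$-dimensional Bessel process started at zero, and $2H(tT)/T$ converges to its square.

\textup{(b)} The limit law of $r(T)/\sqrt T$ has a density proportional to $\rho(x)e^{-|x|^2/2}$.

\textup{(c)} If $n=1$, or if $V$ is a sum of terms each involving at most two particles, then the coordinates of $X$ are independent skew Brownian motions.
\end{corollary}

For $n=m=1$, part (a) gives the theorem of \cite{DFKY}. If $V(-\theta,-q)=V(\theta,q)$, then all $\beta_k$ vanish by symmetry and $X$ is a Brownian motion. This fails in general.

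\begin{theorem}\label{skew}
Let $V=\e v(k\cdot\theta-q_1)$, where $k\in\K$ and $v(x)=\cos2\pi x+\sin4\pi x$. Then $\beta_k=\mathfrak c_k\e^3+O(\e^4)$ as $\e\to0$, where, with $a=a(t)=1-e^{-t}$,
\[
\mathfrak c_k=16\pi^5\int_0^\infty(|k|^2t+a)\,a^2
\exp\Big(-4\pi^2\Big[\frac{|k|^2t^3}3+t-a-\frac{a^2}2\Big]\Big)dt>0.
\]
\end{theorem}

Thus, even in the model of \cite{DFKY}, the undamped particle can prefer one direction of rotation. Taking $V=\sum_k\e_kv(k\cdot\theta-q_1)$ with small, rapidly decreasing $\e_k>0$, we get a real-analytic potential for which the limit density jumps across every rational hyperplane. As in \cite{DFKY}, all noise amplitudes equal one. We do not treat unequal amplitudes, and we do not know whether every value in $(-1,1)$ occurs as a skewness.

Skew Brownian motion \cite{HS} is a familiar limit for processes perturbed near one interface. In particular, Hairer and Manson \cite{HM} describe such a limit in terms of an infinite invariant measure, as we do in Section~\ref{s:one}. Multidimensional equations with skew terms on one hyperplane, or on parallel hyperplanes, are studied in \cite{AB,ST}. Our correctors are of the kind used in \cite{CEP,CE}, and the convex function of Section~\ref{s:time} is in the spirit of the geometric approach to reflection at corners in \cite{DI}. The main new difficulty is that the interfaces are dense, intersect one another, and can carry forces of any size.

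\medskip
\textbf{Plan of the paper.}
In Section~\ref{s:exp}, we change variables so that the drift of $r$ is concentrated near the resonances. In Section~\ref{s:p}, we pass to the times when $p$ is bounded. Section~\ref{s:time} contains the key estimate, Proposition~\ref{occ}, on the time spent near a hyperplane. In Section~\ref{s:tight}, we prove tightness and show that double resonances are negligible. In Section~\ref{s:one}, we show that every limit point solves \eqref{sde}. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{s:main}, and Theorem~\ref{skew} in Section~\ref{s:skew}.

\section{Expansions}\label{s:exp}

We use the notation
\[
\jp x=(1+|x|^2)^{1/2},\quad \omega(u)=\frac1{1+u^2},\quad \psi(u)=u\,\omega(u),\quad
\phi(u)=\int_0^u\arctan y\,dy,\quad u_k=e_k\cdot r.
\]
Note that $\phi''=\omega$ and
\begin{equation}\label{peetre}
\omega(u+y)\le2\omega(u)\jp y^2.
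\end{equation}
We write $f\lesssim g$ for $f\le Cg$, and $\Lg$ for the generator of \eqref{sys}. By conditioning, we may assume throughout that the initial point is deterministic.

Let $\partial_k=e_k\cdot\nabla_\theta$. Since $U_k$ depends only on $(k\cdot\theta,q)$, we have $\nabla_\theta U_k=e_k\partial_kU_k$. Let $G_k$ be the function of $(k\cdot\theta,q)$ with zero mean in $\theta$ such that $\partial_kG_k=U_k$. Define
\[
\chi_k=\psi(u_k)U_k-\psi(u_k)^2\,p\cdot\nabla_qG_k,\qquad
b_k=\Lg\chi_k-\partial_kU_k,\qquad Y=r+\sum_k\chi_ke_k.
\]

\begin{lemma}\label{exp}
Let $a_k=C\|U_k\|_{C^2}$, where $C$ is large depending on $n,m$ and $\|\nabla V\|_\infty$. Then
\begin{equation}\label{chi}
|\chi_k|\le a_k\jp p\,\omega(u_k)^{1/2},\qquad
|b_k|+|\nabla_{r,p}\chi_k|\le a_k\jp p^2\omega(u_k),
\end{equation}
and
\begin{equation}\label{Y}
Y(t)=Y(0)+W(t)+\mathcal M(t)+\sum_ke_k\int_0^tb_k\,ds,
\end{equation}
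where $\mathcal M$ is a martingale whose quadratic variation grows at a rate $\lesssim\sum_ka_k\jp p^4\omega(u_k)$.
\end{lemma}

\begin{proof}
Using $1-u\psi=\omega$, we compute
\[
b_k=-\omega\,\partial_kU_k+\omega\psi\,p\cdot\nabla_qU_k-\psi^2\nabla_q^2G_k(p,p)
+\psi^2(p+\nabla_qV)\cdot\nabla_qG_k-\partial_kV\,\partial_u\chi_k+\tfrac12\partial_u^2\chi_k,
\]
where $u=u_k$. Since $\psi^2+|\psi'|+|\psi''|\lesssim\omega$, this gives \eqref{chi}. The rest follows from It\^o's formula.
\end{proof}

The constants in Sections~\ref{s:p} and~\ref{s:time} depend on $V$ only through an upper bound for $\|\nabla V\|_\infty$ and a summable majorant of $(a_k)$. The potential $V_0+U_k$ is the average of $V$ over translations by the torus $\T_k=\{\theta:k\cdot\theta=0\}$. Hence the same constants serve for all the reduced systems.

\section{Bounds on $p$}\label{s:p}

From \eqref{sys},
\begin{equation}\label{rough}
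|p(t)|\le e^{-t}|p(0)|+\|\nabla V\|_\infty+\Big|\int_0^te^{s-t}dB(s)\Big|,\qquad
|r(t)-r(0)-W(t)|\le t\|\nabla V\|_\infty.
\end{equation}
Thus $\E\sup_{[j,j+1]}\jp p^s\lesssim\jp{p(0)}^s$ for each $s\ge0$, uniformly in $j$. Using this with $4s$ in place of $s$, we get, for a fixed initial point,
\begin{equation}\label{supp}
\E\sup_{t\le T}\jp{p(t)}^s=O(T^{1/4}).
\end{equation}

Fix $R_0\ge2\|\nabla V\|_\infty+2$ so large that $\E|p(1)|\le|p(0)|/2$ whenever $|p(0)|>R_0$. Let $\tau_0<\tau_1<\dots$ be the successive integer times at which $|p|\le R_0$. Put $Y_j=Y(\tau_j)$, and let $\E_j$ and $\Prob_j$ denote conditioning on the past up to $\tau_j$. The choice of $R_0$ gives
\begin{equation}\label{tails}
\Prob(\tau_0>t)\lesssim2^{-t}\jp{p(0)},\qquad \Prob_j(\tau_{j+1}-\tau_j>t)\lesssim2^{-t}.
\end{equation}

\begin{lemma}\label{chain}
Let $s\ge0$. Uniformly in unit vectors $e$ and in $y\in\R$:

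\textup{(a)} $\E\int_0^{\tau_0}\jp p^sdt\lesssim\jp{p(0)}^{s+1}$ and $\E_j\int_{\tau_j}^{\tau_{j+1}}\jp p^s\omega(e\cdot r-y)dt\lesssim\omega(e\cdot Y_j-y)$;

\textup{(b)} $\E_j|Y_{j+1}-Y_j|^2\lesssim1$ and $\E_j(Y_{j+1}-Y_j)=\sum_kb_{k,j}e_k$, where $|b_{k,j}|\lesssim a_k\omega(e_k\cdot Y_j)$;

\textup{(c)} $\Prob_j(e\cdot(Y_{j+1}-Y_j)\ge1)\ge c>0$.
\end{lemma}

\begin{proof}
By \eqref{chi}, $|Y_j-r(\tau_j)|\lesssim1$. Part (a) and the first bound in (b) follow from \eqref{peetre}, \eqref{rough}, \eqref{tails} and the Cauchy--Schwarz inequality. The rest of (b) follows from \eqref{Y} and (a). For (c), take $\tau_j=0$. On the event $\{|\int_0^1e^{s-1}dB|\le1\}$ the next return occurs at time $1$. It suffices to intersect this event with the independent event $\{e\cdot W(1)\ge C\}$, with $C$ large.
\end{proof}

\section{Time spent near the resonances}\label{s:time}

The goal of this section is the following estimate.

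\begin{proposition}\label{occ}
For each $s\ge0$, uniformly in the initial point, in unit vectors $e$, in $y\in\R$ and in $T\ge0$,
\[
\E\int_0^T\jp{p(t)}^s\,\omega(e\cdot r(t)-y)\,dt\lesssim\sqrt T+\jp{p(0)}^{s+1}.
\]
\end{proposition}

We first construct a function whose convexity beats the drift at every resonance.

\subsection{A convex Lyapunov function}

\begin{lemma}\label{convex}
Let $(e_k)$ be a countable family of unit vectors in a Euclidean space of dimension $d$, and let $a_k\ge0$ be summable. There is a convex Lipschitz function $\Phi$ such that, almost everywhere,
\[
\Delta\Phi(x)\ge\sum_ka_k\,\omega(e_k\cdot x)\big(1+|e_k\cdot\nabla\Phi(x)|\big).
\]
\end{lemma}

\begin{proof}
Put $\omega_k=\omega(e_k\cdot x)$, $w=\sum_ka_k\omega_k$ and $\mathcal H\Phi=\Delta\Phi-\sum_ka_k\omega_k|e_k\cdot\nabla\Phi|$. We need $\mathcal H\Phi\ge w$. The operator $\mathcal H$ is superadditive and positively homogeneous. Convex functions are twice differentiable almost everywhere. At almost every point, a maximum of finitely many of them has the same gradient as an active one, and no smaller Hessian. So lower bounds on $\mathcal H$ pass to maxima. We use induction on $d$, the case $d=0$ being empty.

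\textbf{1. Construction in a cone.} Fix a unit vector $\xi$, and let $\Pi$ be the projection onto $\xi^\perp$. Let $\Phi^\xi$, with $\Phi^\xi(0)=0$, be the function on $\xi^\perp$ given by the induction hypothesis for the vectors $e_k\perp\xi$. Let $M\ge1+3\operatorname{Lip}\Phi^\xi$ and $M'=11M+3$. Choose a finite set $F$ with $\pi M'\sum_{k\notin F}a_k\le1$. The function
\[
\Gamma(x)=M'\sum_{k\notin F}a_k\Big[\phi(e_k\cdot x)-\frac\pi2|e_k\cdot\xi|\,\xi\cdot x\Big]
\]
is convex and $1$-Lipschitz, and $\Gamma(s\xi)=o(s)$ as $s\to+\infty$.

Choose $\e\le1$ so small that the cone $\mathcal C_\xi(\e)=\{x\neq0:|\Pi x|\le\e\,\xi\cdot x\}$ misses $e_k^\perp$ for all $k\in F$ with $e_k\cdot\xi\ne0$. In this cone put
\[
\Theta(x)=M\Big(\e\,\xi\cdot x-\frac{3|\Pi x|^2}{\e\,\xi\cdot x}\Big),\qquad
\Psi_\xi(x)=3\Phi^\xi(\Pi x)+\Gamma(x)+\Theta(x).
\]
We have $|3\Phi^\xi(\Pi x)+\Gamma(x)|\le M|\Pi x|+o(|x|)$. Hence, for large $|x|$,
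\begin{equation}\label{sign}
\Psi_\xi>0\ \text{ in }\mathcal C_\xi(\e/3),\qquad \Psi_\xi<0\ \text{ on the boundary of }\mathcal C_\xi(\e).
\end{equation}

Next, $|\nabla\Theta|\le10M$, and $|e_k\cdot\nabla\Theta|\le C|e_k\cdot x|/|x|$ if $e_k\perp\xi$. Since $\Theta$ is smooth and homogeneous of degree one, $\Theta+A|x|$ is locally convex in the cone for all large $A$. Therefore
\begin{align*}
\mathcal H(\Psi_\xi+A|x|)
&\ge3\sum_{e_k\perp\xi}a_k\omega_k-11M\sum_{e_k\not\perp\xi}a_k\omega_k+M'\sum_{k\notin F}a_k\omega_k-w-\frac{C+A}{|x|}\sum_ka_k\omega_k|e_k\cdot x|\\
&\ge2w-M'\sum_{k\in F,\ e_k\not\perp\xi}a_k\omega_k-C_A\frac{\sqrt w}{|x|}
\ \ge\ w-\frac{C_A'}{|x|^2}.
\end{align*}
Here we used $\omega_k|e_k\cdot x|\le\omega_k^{1/2}$, the Cauchy--Schwarz inequality, and the choice of $\e$.

\textbf{2. Gluing.} Cover the unit sphere by the interiors of finitely many cones $\mathcal C_{\xi_i}(\e_i/3)$, and fix $A\ge2$ suitable for all of them. For $|x|\ge R$, with $R$ large, set
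\[
\Phi_1(x)=A|x|+\max\{\Psi_{\xi_i}(x):x\in\mathcal C_{\xi_i}(\e_i)\}.
\]
By \eqref{sign}, $\Phi_1$ is locally the maximum of a fixed collection of convex functions, and $\Phi_1\ge2|x|$. Its gradient is bounded.

Take $L>0$ so large that $L+\jp x>\Phi_1$ for $R\le|x|\le R+1$. Let $\Phi_2=L+\jp x$ for $|x|\le R$, and $\Phi_2=\max(\Phi_1,L+\jp x)$ elsewhere. Then $\Phi_2$ is convex and Lipschitz, and equals $\Phi_1$ outside a compact set. Thus $\mathcal H\Phi_2\ge w-C\jp x^{-2}$ almost everywhere.

\textbf{3. Removing the error.} In a small ball around the origin, $\mathcal H\Phi_2\ge1/2\ge cw$. Outside that ball, $|\nabla\Phi_2|\ge c$ by convexity. Also $1\le\Phi_2\le C\jp x$. Let $\varphi'(s)=e^{-\lambda/s}$. Then $\varphi(\Phi_2)$ is convex and Lipschitz, and for large $\lambda$,
\[
\mathcal H\varphi(\Phi_2)=\varphi'(\Phi_2)\big[\mathcal H\Phi_2+\lambda\Phi_2^{-2}|\nabla\Phi_2|^2\big]\ge c'w.
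\]
We take $\Phi=\varphi(\Phi_2)/c'$.
\end{proof}

\subsection{Proof of Proposition~\ref{occ}}

Let $B(x,s)$ denote a ball. The distributional Laplacian of a convex function is a measure, and it dominates the pointwise Laplacian.

\begin{lemma}\label{step}
For each convex Lipschitz function $\Phi\in C^1(\R^n)$,
\[
\E_j\Phi(Y_{j+1})-\Phi(Y_j)\ge c\int_{B(Y_j,1/2)}\Delta\Phi-C\sum_ka_k\omega(e_k\cdot Y_j)\,|e_k\cdot\nabla\Phi(Y_j)|,
\]
where $c,C>0$ do not depend on $\Phi$.
\end{lemma}

\begin{proof}
The function $D(y)=\Phi(Y_j+y)-\Phi(Y_j)-y\cdot\nabla\Phi(Y_j)$ is convex and non-negative. Let a unit vector $e$ maximize it over the unit ball. Then $\nabla D(e)$ is a non-negative multiple of $e$, so $D(y)\ge D(e)$ whenever $e\cdot y\ge1$. Furthermore, $D(e)$ is at least the mean of $D$ over the unit sphere. By Green's formula, this mean is at least $c\int_{B(Y_j,1/2)}\Delta\Phi$. Now apply Lemma~\ref{chain}(b),(c).
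\end{proof}

\begin{proof}[Proof of Proposition~\ref{occ}]
Fix $e$ and $y$. For $N\geq1$, let $S_N$ be the supremum of $\E\sum_{j<N}\omega(e\cdot Y_j-y)$ over the initial points with $|p(0)|\le R_0$. By Lemma~\ref{chain}(a) and $\tau_j\ge j$, it suffices to prove that $S_N\lesssim\sqrt N$.

\smallskip\noindent
\textbf{Claim.} For every bounded stopping time $\nu$ of the chain, uniformly in unit vectors $e'$ and $y'\in\R$,
\begin{equation}\label{displ}
\E\sum_{j<\nu}\omega(e'\cdot Y_j-y')\lesssim\E|Y_\nu-Y_0|.
\end{equation}
\emph{Proof of the claim.} Take $\Phi$ from Lemma~\ref{convex} for the weights $\lambda a_k$. Let $\bar\Phi(x)$ be its mean over $B(x,1/4)$. Then $\bar\Phi$ is convex, Lipschitz and $C^1$, and
\[
\int_{B(x,1/2)}\Delta\bar\Phi\ge\int_{B(x,1/4)}\Delta\Phi\ge c\lambda\sum_ka_k\omega(e_k\cdot x)\big(1+|e_k\cdot\nabla\bar\Phi(x)|\big).
\]
For large $\lambda$, Lemma~\ref{step} gives $\E\sum_{j<\nu}\sum_ka_k\omega(e_k\cdot Y_j)\lesssim\E|Y_\nu-Y_0|$. A second application of Lemma~\ref{step}, to the function $\phi(e'\cdot x-y')$, now gives \eqref{displ}. \qed
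\smallskip

It remains to bound the displacement. Fix a finite set $F\subset\K$, to be specified. There is $D\ge1$ such that
\[
\operatorname{dist}\Big(x,\bigcap_{k\in G}k^\perp\Big)\le D\max_{k\in G}|e_k\cdot x|\quad\text{for all non-empty }G\subset F.
\]
Let $R_i=(30D)^iA\sqrt N$, where $A$ is a large constant. For some $0\le i\le|F|$, none of the numbers $|e_k\cdot Y_0|$, $k\in F$, lies in $(R_i,R_{i+1}]$. Let $x_*$ be the projection of $Y_0$ onto the intersection of those $k^\perp$, $k\in F$, for which $|e_k\cdot Y_0|\le R_i$. (If there are none, $x_*=Y_0$.) With $R=10DR_i$, we obtain
\[
|x_*-Y_0|\le R/10,\qquad\text{and, for each }k\in F,\quad e_k\cdot x_*=0\ \text{ or }\ |e_k\cdot x_*|\ge2R.
\]
In either case, $\omega(e_k\cdot x)\,|e_k\cdot(x-x_*)|\le1$ for $x\in B(x_*,R)$ and $k\in F$.

Let $\nu$ be the minimum of $N$ and the exit time of the chain from $B(x_*,R)$. Put $z^2=\E|Y_\nu-x_*|^2$. By Lemma~\ref{chain}(b) and \eqref{displ},
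\[
z^2\le\frac{R^2}{100}+CN+CR\Big(\sum_{k\notin F}a_k\Big)\Big(z+\frac R{10}\Big),
\]
where $C$ does not depend on $F$ or $A$. Choose $F$ so that $C\sum_{k\notin F}a_k\le1/10$, and $A$ so that $CN\le R^2/100$. Then $z\le R/2$, and hence $\Prob(\nu<N)\le1/4$. By \eqref{displ} and the strong Markov property, $S_N\le C\sqrt N+S_N/4$. Since $S_N\le N<\infty$, the proof is complete.
\end{proof}

\section{Tightness}\label{s:tight}

Let $X^T_t=r(tT)/\sqrt T$ and $W^T_t=W(tT)/\sqrt T$. We record the occupation of the $k$-th resonance by the measures
\[
\Lambda^T_{k,t}(g)=\frac1{\sqrt T}\int_0^{tT}g(u_k(s),\theta(s),p(s),q(s))\,ds
\]
on $\R\times\T^n\times\R^m\times\T^m$. Put $\Omega=\jp p^8\omega(u)$ and $J^T_k(t)=\Lambda^T_{k,t}(\Omega)$. We regard $\Omega\Lambda_k^T$ as a continuous process with values in the finite measures, endowed with the weak topology. Note that $b_k$ is a continuous function of $(u_k,\theta,p,q)$ bounded by $a_k\Omega$.

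\begin{proposition}\label{tight}
Along every sequence $T\to\infty$, the processes $(X^T,W^T,(\Omega\Lambda^T_k)_{k\in\K})$ are tight. Let $(X,\widetilde W,(\Omega\Lambda_k)_k)$ be a limit point, $\mathcal F_t$ its filtration, and $J_k(t)=\Lambda_{k,t}(\Omega)$. Then:

\textup{(a)} $\widetilde W$ is an $\mathcal F_t$-Brownian motion and $X_t=\widetilde W_t+\sum_k\Lambda_{k,t}(b_k)e_k$;

\textup{(b)} $\E[J_k(t+h)-J_k(t)\mid\mathcal F_t]\lesssim\sqrt h$, uniformly in $k$;

\textup{(c)} $dJ_k$ is carried by $\{t:k\cdot X_t=0\}$ and gives no mass to $\{t:l\cdot X_t=0\}$ for $l\in\K\setminus\{k\}$.
\end{proposition}

The last assertion comes from the next lemma, whose quantitative form is needed in Section~\ref{s:main}.

\begin{lemma}\label{corner}
Let $X=X_0+\widetilde W+A$, where $A$ is continuous and adapted, with variation process $|A|$. Let $J$ be continuous, adapted and increasing. Suppose that the increment of $|A|+J$ over each interval $[t,t+h]$ has conditional expectation at most $C_0\sqrt h$ given $\mathcal F_t$. Then there are $C$ and $\gamma\in(0,1)$, depending only on $C_0$ and $n$, such that for every orthogonal projection $\Pi$ of rank two and every $\e>0$,
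\[
\E\int_0^\infty e^{-t}\one_{\{|\Pi X_t|\le\e\}}\big(\e^{-1}dt+dJ_t\big)\le C\e^\gamma.
\]
\end{lemma}

\begin{proof}
We use the classical hole-filling argument. The hypothesis extends to stopping times $\sigma$ by discretization. Put $R_t=|\Pi X_t|$. The function $f=(\eta^2+|\Pi x|^2)^{1/2}$ satisfies $|\nabla f|\le1$ and $\Delta f\ge1/f$. Applying It\^o's formula and letting $\eta\to0$, we get
\begin{equation}\label{inv}
\E\Big[\int_\sigma^{\sigma+h}\frac{dt}{R_t}\,\Big|\,\mathcal F_\sigma\Big]\lesssim\sqrt h.
\end{equation}
In particular, $I(\e)=\E\int_0^\infty e^{-t}\one_{\{R_t\le\e\}}R_t^{-1}dt$ is bounded, and we may assume that $\e\le1$.

Let $\sigma_1=\inf\{t:R_t\le\e\}$, $\sigma_{j+1}=\inf\{t\ge\sigma_j+\e^2:R_t\le\e\}$ and $\mathcal N=\E\sum_je^{-\sigma_j}$. The intervals $[\sigma_j,\sigma_j+\e^2]$ cover $\{t:R_t\le\e\}$, so
\begin{equation}\label{up}
I(\e)+\E\int_0^\infty e^{-t}\one_{\{R_t\le\e\}}dJ_t\lesssim\e\mathcal N.
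\end{equation}
Let $M$ be large. Within each of these intervals, the conditional expected time with $R_t\le\e/M$ is $O(\e^2/M)$, by \eqref{inv}. The same holds for the time with $R_t>M\e$, by Markov's inequality. Fix $M$ so that these two times add up to at most $\e^2/2$. Then
\begin{equation}\label{low}
\e\mathcal N\lesssim I(M\e)-I(\e/M).
\end{equation}
Together, \eqref{up} and \eqref{low} give $I(\e/M)\le\frac C{C+1}I(M\e)$, whence $I(\e)\lesssim\e^\gamma$ for some $\gamma\in(0,1)$. Substituting this into \eqref{low} and then \eqref{up} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tight}]
By Proposition~\ref{occ} and \eqref{supp}, the conditional expectation of $J^T_k(\sigma+h)-J^T_k(\sigma)$ is at most $C\sqrt h+o(1)$. The error is small in $L^1$, uniformly in $k$ and in stopping times $\sigma\le t$. By Aldous' criterion \cite[Theorem 16.10]{Bil}, the processes $J_k^T$ and $\sum_ka_kJ_k^T$ are tight. Part (b) follows by Fatou's lemma.

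Proposition~\ref{occ}, used with $s=9$ and with $y$ running through the integers, also gives
\[
\E\Lambda^T_{k,t}\big(\Omega\one_{\{|u|+|p|>R\}}\big)\le C_t/R.
\]
The modulus of continuity of $\Omega\Lambda_k^T$ in total variation is that of $J^T_k$. So $\Omega\Lambda_k^T$ is tight.

After diffusive rescaling, both $Y-r$ and $\mathcal M$ tend to zero, by \eqref{supp} and Proposition~\ref{occ} respectively. Hence \eqref{Y} gives the tightness of $X^T$ and part (a). The times $s\le t$ with $|e_k\cdot X^T_s|\ge\e$ contribute $O(\e^{-2}T^{-1/2})$ to $\E J^T_k(t)$, so $dJ_k$ is carried by $\{k\cdot X=0\}$. Finally, apply Lemma~\ref{corner} to the projection onto the span of $k$ and $l$.
\end{proof}

\section{Behavior near a single resonance}\label{s:one}

\begin{proposition}\label{ident}
Theorem~\ref{main}\textup{(a)} holds, and every limit point in Proposition~\ref{tight} satisfies \eqref{sde}.
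\end{proposition}

Fix $k$ and a convergent subsequence, and write $\Lambda_t=\Lambda_{k,t}$. For $l\in\K\setminus\{k\}$, we have
\begin{equation}\label{double}
\int_0^t\omega(u_l(sT))^{1/2}\,dJ_k^T(s)\to0\quad\text{in probability}.
\end{equation}
Indeed, for each $R$ and large $T$, the integrand is at most $\omega(Re_l\cdot X^T_s)^{1/2}$. Let $T\to\infty$, then $R\to\infty$, and use Proposition~\ref{tight}(c).

Let $\Lg_k$ and $P_t$ be the generator and the semigroup of $(u_k,k\cdot\theta,p,q)$ in the $k$-th reduced system. Let $\bar\Lambda_t$ be the image of $\Lambda_t$ in these variables. For a function $g$, let $\bar g$ denote its average over translations by $\T_k$.

\begin{lemma}\label{invar}
Almost surely, for all $t$, the measure $\Lambda_t$ is invariant under translations by $\T_k$, and $\bar\Lambda_tP_1=\bar\Lambda_t$.
\end{lemma}

\begin{proof}
It suffices to use countably many test functions. Let $l\in\Z^n\setminus\Z k$, let $g(u_k,p,q)$ be smooth with compact support, and put $h=e^{2\pi il\cdot\theta}g\,\psi(l\cdot r)$. Then
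\[
\Lg h=2\pi i\,e^{2\pi il\cdot\theta}g+O\big(\Omega\,\omega(l\cdot r)^{1/2}\big).
\]
The function $h$ is bounded, and the martingale in its It\^o formula has expected quadratic variation $O(\sqrt T)$ at time $tT$. By \eqref{double}, $\Lambda_t(e^{2\pi il\cdot\theta}g)=0$. This is the first assertion.

Let $f$ be a smooth compactly supported function of the reduced variables. In the same way, $\Lambda_t(\Lg f)=0$. Since $\overline{\Lg f}=\Lg_kf$, we get $\bar\Lambda_t(\Lg_kf)=0$. As $\bar\Lambda_t(\Omega)<\infty$, a cutoff extends this identity to smooth functions that are $O(\omega(u)^2)$ together with their first two derivatives.

Approximate the reduced potential in $C^2$ by smooth ones, with generators $\Lg^\e$ and semigroups $P^\e_s$. The noise is additive and the drift has bounded derivatives, so the derivatives of the stochastic flow are bounded for $s\le1$. By \eqref{rough}, $P^\e_sf$ therefore belongs to the class just described, and $|\nabla P_s^\e f|\lesssim\omega^2$ uniformly in $\e$. Hence
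\[
\bar\Lambda_t(P^\e_1f)-\bar\Lambda_t(f)=\int_0^1\bar\Lambda_t\big((\Lg^\e-\Lg_k)P_s^\e f\big)ds\to0.
\]
By dominated convergence, $\bar\Lambda_t(P_1f)=\bar\Lambda_t(f)$.
\end{proof}

Next we express the local time through $\Lambda$. Put $\phi_0=2\phi/\pi$, $y_k=u_k+\chi_k$ and
\[
c_k=\phi_0'(y_k)\,b_k+\tfrac12\phi_0''(y_k)\,|\nabla_{r,p}y_k|^2=O(\Omega).
\]

\begin{lemma}\label{tanaka}
$L^k_t=\Lambda_t(c_k)$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $T^{-1/2}\phi_0(y(tT))$, where $y=e_k\cdot Y$. This quantity converges to $|e_k\cdot X_t|$. By \eqref{chi} and \eqref{peetre},
\[
\Big|\phi_0'(y)b_k+\tfrac12\phi_0''(y)|\nabla_{r,p}y|^2-c_k\Big|\lesssim\Omega\sum_{l\ne k}a_l\,\omega(u_l)^{1/2}.
\]
So, by \eqref{double}, the drift $b_k$ and the second-order term together contribute $\Lambda_t(c_k)$ in the limit. The contribution of $\mathcal M$ vanishes.

The remaining terms are the integrals of $\phi_0'(y)$ against $e_k\cdot dW^T$ and against $(e_k\cdot e_l)\,d\Lambda^T_l(b_l)$, $l\ne k$. Off the set $\{k\cdot X=0\}$, the integrand converges locally uniformly to $\sgn(k\cdot X)$. This set is null for $dt$ by the occupation formula, and null for $dJ_l$ by Proposition~\ref{tight}(c). We may thus pass to the limit, by first replacing $\phi_0'(y)$ with $\phi_0'(Re_k\cdot X^T)$ and then letting $R\to\infty$. With $\sgn0=0$, the integral of $\sgn(k\cdot X)$ against $d\Lambda_k(b_k)$ is zero. Therefore
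\[
|e_k\cdot X_t|=\int_0^t\sgn(e_k\cdot X_s)\,d(e_k\cdot X_s)+\Lambda_t(c_k),
\]
which is Tanaka's formula for the symmetric local time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ident}]
The kernel $P_1$ is Feller. By Girsanov's theorem, its transition probabilities are equivalent to those for the zero potential, and hence to the Lebesgue measure. For such a kernel there are two possibilities \cite[Proposition 6.2.8, Theorems 8.0.1 and 10.0.1]{MT}. Either the expected number of visits to each compact set is bounded, or there is a $\sigma$-finite invariant measure $\mu_k$, unique up to a constant factor.

Apply the preceding results to the $k$-th reduced system itself. There $L^k$ is not identically zero. Otherwise $|e_k\cdot X|$ would be a non-negative martingale started at zero, although $e_k\cdot X$ has quadratic variation $t$. By Lemma~\ref{tanaka}, $\Lambda$ is not identically zero, which excludes the first possibility. By Lemma~\ref{invar}, $\bar\Lambda_t$ is a multiple of $\mu_k$. It follows that $\mu_k(\Omega)<\infty$ and $\mu_k(\bar c_k)>0$. Here we used that $\bar b_k$ and $\bar c_k$ are exactly the functions $b_k$ and $c_k$ of the reduced system. Define
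\begin{equation}\label{beta}
\beta_k=\mu_k(\bar b_k)/\mu_k(\bar c_k).
\end{equation}
For the full system, Lemma~\ref{invar} again shows that $\bar\Lambda_t$ is a multiple of $\mu_k$. Thus $\Lambda_t(b_k)=\beta_k\Lambda_t(c_k)=\beta_kL^k_t$, which proves \eqref{sde}.

For the rest of the proof, consider the reduced system. There $e_k\cdot X=e_k\cdot\widetilde W+\beta_kL^k$, and $|e_k\cdot X|$ is a reflected Brownian motion with $\E L^k_1=\sqrt{2/\pi}$. Since $\Lg H\le(n+m)/2$, the variables $X^T_1$ are bounded in $L^2$. Hence
\begin{equation}\label{moments}
\frac{\E u_k(T)}{\sqrt T}\to\beta_k\sqrt{2/\pi},\qquad \frac{\E|u_k(T)|}{\sqrt T}\to\sqrt{2/\pi}.
\end{equation}
So \eqref{beta} agrees with the definition in Theorem~\ref{main}. Moreover, $|\beta_k|\,\E L_1^k\le a_k\E J_k(1)\lesssim a_k$, uniformly in $k$.

It remains to prove that $|\beta_k|<1$. Start with $r=p=0$, and let $\varphi(u)=\int_0^ue^{\lambda\arctan y}dy$, so that $\varphi''=\lambda\omega\varphi'$. For the reduced system, only the term with index $k$ is present in Lemma~\ref{step}. Thus, for large $\lambda$, both sequences $\varphi(\pm e_k\cdot Y_j)$ are submartingales.

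For an integer $T$, stop them at $\nu=\min\{j:\tau_j\ge T\}\le T$. By \eqref{rough} and \eqref{tails}, $\E|Y_\nu-r(T)|\lesssim1$, so $\E\varphi(\pm u_k(T))\ge-C$. As $\varphi(u)\le e^{\lambda\pi/2}u^+-e^{-\lambda\pi/2}u^-$, \eqref{moments} yields $e^{\lambda\pi}(1\pm\beta_k)\ge1\mp\beta_k$. Hence $|\beta_k|<1$.
\end{proof}

\section{Proof of the main result}\label{s:main}

By Theorem~\ref{main}(a), $\rho$ lies between two positive constants. We use the following standard facts about such a weight. The form $\frac12\int|\nabla f|^2\rho\,dx$ on $H^1(\R^n)\subset L^2(\rho\,dx)$ defines a conservative Feller diffusion, whose transition density is continuous and obeys Gaussian bounds \cite{SC}. This is the diffusion with generator $\mathcal A$. It does not hit subspaces of codimension two, because they have zero capacity \cite[Theorems 4.1.2 and 4.2.1]{FOT}. For each open set, its stopped martingale problem, posed on a core of $\mathcal A$, has a unique solution \cite[Theorems 4.4.1 and 4.6.1]{EK}.

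It remains to show that a limit point $X$ is this diffusion. The difficulty is that functions in the domain of $\mathcal A$ may have unbounded gradients on a dense set. By Proposition~\ref{tight}(b) and Tanaka's formula, Lemma~\ref{corner} applies with $J=L^k$, uniformly in $k$. It also applies to each shifted process $X_{s+\cdot}$. Take $\gamma$ from that lemma, and fix $\alpha\in(0,\gamma)$ with
\begin{equation}\label{alpha}
2\alpha(1+n/\gamma)<\delta.
\end{equation}

Let $\rho_N$ and $\mathcal A_N$ be defined using only the factors with $|k|\le N$. The weights $\rho_N$ are uniformly bounded above and below, and converge uniformly to $\rho$. Let $\Sigma_N$ be the union of the subspaces $k^\perp\cap l^\perp$ over distinct $k,l\in\K$ with $|k|,|l|\le N$. Put $d_N(x)=\min(1,\operatorname{dist}(x,\Sigma_N))$.

Given $g\in C_c^\infty(\R^n)$, let $f_N=(1-\mathcal A_N)^{-1}g$ and $f=(1-\mathcal A)^{-1}g$. These functions are bounded by $\|g\|_\infty$. The energy estimate gives $f_N\to f$ in $H^1$, and De Giorgi's theorem makes the convergence locally uniform. The functions $f$ obtained in this way form a core of $\mathcal A$.

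\begin{lemma}\label{reg}
There is $N_0$, independent of $g$, with the following property. Let $\mathcal O$ be a bounded open set whose closure misses $\Sigma_{N_0}$. For $N\ge N_0$, the functions $f_N$ are uniformly bounded in $C^{1-\alpha}$ on a neighborhood of $\overline{\mathcal O}$, and
\begin{equation}\label{grad}
|\nabla f_N|\lesssim N^{2\alpha}d_N^{-\alpha}\quad\text{in }\mathcal O.
\end{equation}
Off $\Sigma_N$, the function $f_N$ is smooth up to each side of the hyperplanes $k^\perp$, $|k|\le N$. Its one-sided derivatives in the direction $e_k$ satisfy $(1+\beta_k)\partial^+f_N=(1-\beta_k)\partial^-f_N$ there.
\end{lemma}

\begin{proof}
Suppose that a ball $B_s$ of radius $s$ meets at most one of these hyperplanes, and that $\mathcal A_Nh$ is bounded in it. Then
\begin{equation}\label{flat}
\sup_{B_{s/2}}|\nabla h|\lesssim s^{-1}\operatorname*{osc}_{B_s}h+s\|\mathcal A_Nh\|_\infty.
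\end{equation}
Indeed, choose coordinates in which the hyperplane is $\{x_1=0\}$. The functions
\[
h(x_1,x')-h(-x_1,x'),\qquad (1+\beta_k)h(|x_1|,x')+(1-\beta_k)h(-|x_1|,x')
\]
solve Poisson equations across it, so the usual interior estimate applies. For $h=f_N$, on a half-ball they solve the Dirichlet and the Neumann problem for $1-\frac12\Delta$ with smooth data. This gives the last two assertions of the lemma.

Let $\eta=\sup_{N\ge N_0}\|\rho_N-\rho_{N_0}\|_\infty$. A small ball $B_s$ near $\overline{\mathcal O}$ meets at most one hyperplane with $|k|\le N_0$. Let $h$ solve $\mathcal A_{N_0}h=0$ in $B_s$, with $h=f_N$ on the boundary. Testing the equations with $f_N-h$ gives
\[
\int_{B_s}|\nabla(f_N-h)|^2\le C\eta^2\int_{B_s}|\nabla f_N|^2+C_gs^{n+2}.
\]
By \eqref{flat}, local boundedness and Poincar\'e's inequality, $\sup_{B_{s/4}}|\nabla h|^2\le Cs^{-n}\int_{B_s}|\nabla h|^2$. Thus, for $\vartheta\le1/4$,
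\[
\int_{B_{\vartheta s}}|\nabla f_N|^2\le C(\vartheta^n+\eta^2)\int_{B_s}|\nabla f_N|^2+C_gs^{n+2},
\]
where $C$ depends only on $n$ and the bounds on the weights. Choose $\vartheta$, and then $N_0$, so that $C(\vartheta^n+\eta^2)\le\vartheta^{n-2\alpha}$. Iteration gives $\int_{B_s}|\nabla f_N|^2\lesssim s^{n-2\alpha}$, and Morrey's lemma gives the H\"older bound.

Finally, the sine of the angle between distinct $k,l\in\K$ with $|k|,|l|\le N$ is at least $N^{-2}$. So the ball of radius $cN^{-2}d_N(x)$ around $x$ meets at most one hyperplane with $|k|\le N$. Now \eqref{grad} follows from \eqref{flat} and the H\"older bound.
\end{proof}

\begin{lemma}\label{mart}
Let $\mathcal O$ be as in Lemma~\ref{reg}, and let $\tau$ be the exit time of $X$ from $\mathcal O$. Then
\[
e^{-(t\wedge\tau)}f(X_{t\wedge\tau})+\int_0^{t\wedge\tau}e^{-s}g(X_s)\,ds
\]
is a martingale. The same holds for each shifted process $X_{s+\cdot}$.
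\end{lemma}

\begin{proof}
Let $\zeta_\e$ be smooth, equal to $0$ on $\{d_N\le\e\}$ and to $1$ on $\{d_N\ge2\e\}$, with $i$-th derivatives $O_N(\e^{-i})$. Let $f_N^\e$ be the mollification of $f_N$ at scale $\e$, and put $h=\zeta_\e f_N+(1-\zeta_\e)f_N^\e$.

Locally, $h$ has the form $h_1+|e_k\cdot x|h_2$ with smooth $h_1,h_2$. So the It\^o--Tanaka formula and \eqref{sde} give
\[
dh(X)=\nabla h\cdot d\widetilde W+\tfrac12\Delta h\,dt
+\tfrac12\sum_{|k|\le N}\big[(1+\beta_k)\partial^+h-(1-\beta_k)\partial^-h\big]dL^k
+\sum_{|k|>N}\beta_k\,e_k\cdot\nabla h\,dL^k.
\]
Here $\Delta h$ is computed off the hyperplanes, and on them $\nabla h$ is the mean of the one-sided gradients.

In $\mathcal O\cap\{d_N\le2\e\}$, Lemma~\ref{reg} gives $|\nabla h|=O_N(\e^{-\alpha})$ and $|\Delta h|=O_N(\e^{-1-\alpha})$. By Lemma~\ref{corner}, this region contributes $O_N(\e^{\gamma-\alpha})$, in $L^1$, to the terms of bounded variation.

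In the rest of $\mathcal O$, we have $h=f_N$ and $\frac12\Delta h=f_N-g$, and the first sum vanishes. The set $\Sigma_N$ consists of $O(N^{2n})$ subspaces. By Lemma~\ref{corner},
\[
\E\int_0^\infty e^{-t}d_N(X_t)^{-\alpha}dL^k_t\lesssim\int_0^\infty\min\big(1,N^{2n}y^{-\gamma/\alpha}\big)dy\lesssim N^{2n\alpha/\gamma}.
\]
By \eqref{hyp} and Theorem~\ref{main}(a), $\sum_{|k|>N}|\beta_k|\lesssim N^{-\delta}$. In view of \eqref{grad}, the second sum contributes $O(N^{2\alpha(1+n/\gamma)-\delta})$, which tends to zero by \eqref{alpha}. Apply the formula to $e^{-t}h(X_t)$, let $\e\to0$, and then let $N\to\infty$. The process in the statement is thus an $L^1$ limit of martingales.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) and \eqref{sde} are contained in Proposition~\ref{ident}. Let $X$ be a limit point. By Lemma~\ref{corner}, $\Prob(X_s\in\Sigma_{N_0})=0$ for almost every $s$. Fix such an $s$.

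By Lemma~\ref{mart} and uniqueness for the stopped martingale problem, $X_{s+\cdot}$ has the law of the $\mathcal A$-diffusion until it leaves $\mathcal O$. Let $\mathcal O$ increase to $\R^n\setminus\Sigma_{N_0}$. The $\mathcal A$-diffusion neither explodes nor hits $\Sigma_{N_0}$, so the two laws agree for all time. Letting $s\to0$ and using the Feller property, we see that $X$ is the $\mathcal A$-diffusion started at the origin. Together with Proposition~\ref{tight}, this proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) The measure $dL^k$ is carried by $\{k\cdot X=0\}$. So \eqref{sde} gives $d|X|^2=2X\cdot d\widetilde W+n\,dt$, the squared Bessel equation. For the energy, use \eqref{supp}.

(b) Since $\rho$ is homogeneous of degree zero, $\mathcal A=\frac12\Delta$ on smooth radial functions. Hence the probability densities $\text{const}\cdot t^{-n/2}\rho(x)e^{-|x|^2/2t}$ solve the forward equation for $\mathcal A$. They tend to the unit mass at the origin as $t\to0$, and the claim follows from the Feller property.

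(c) If $k$ is not a coordinate vector, then $U_k$ does not depend on $q$. In that case $\mu_k=e^{-|p|^2-2V_0(q)}du\,dx\,dp\,dq$, where $x=k\cdot\theta$, and
\[
\bar b_k=-\omega\,\partial_kU_k-\psi'U_k\partial_kU_k+\tfrac12\psi''U_k.
\]
This function has zero mean in $x$, so $\beta_k=0$ by \eqref{beta}. Thus \eqref{sde} splits into $n$ scalar equations. Each has a unique strong solution, which is a skew Brownian motion \cite{HS}.
\end{proof}

\section{Non-vanishing of the skewness}\label{s:skew}

\begin{proof}[Proof of Theorem~\ref{skew}]
Put $\kappa=|k|$, $u=u_k$, $x=k\cdot\theta-q_1$ and $p=p_1$. The generator of $(x,u,p)$ is $\Lg_0+\e\mathcal B$, where
\[
\Lg_0=(\kappa u-p)\partial_x+\tfrac12\partial_u^2+\tfrac12\partial_p^2-p\,\partial_p,\qquad
\mathcal B=-v'(x)(\kappa\partial_u-\partial_p).
\]
Let $Q_t$ be the semigroup of $\Lg_0$. We construct an almost harmonic function as a power series in $\e$.

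\textbf{1. The Poisson equation.} Let $\mathcal S$ consist of the smooth functions that are trigonometric polynomials in $x$ and each of whose derivatives, including that of order zero, is $O(\jp p^N\omega(u))$ for some $N$. Let $\mathcal S_1$ consist of the sums $g(u)v'(x)+f$ with $g',f\in\mathcal S$. For $f\in\mathcal S_1$, let $\hat f(u)$ be the mean of $f$ with respect to uniform $x$ and to $p\sim\mathcal N(0,1/2)$. Put $\mathfrak m(f)=\int\hat f\,du$.

\smallskip\noindent
\textbf{Claim.} For $f\in\mathcal S_1$, the function
\[
\mathcal Gf=\int_0^\infty Q_t(f-\hat f)\,dt-\int\big(|u-y|-|y|\big)\hat f(y)\,dy
\]
satisfies $\Lg_0\mathcal Gf=-f$, $\mathcal B\mathcal Gf\in\mathcal S_1$ and $\mathcal Gf=-\mathfrak m(f)|u|+o(|u|)+O(\jp p^N)$.

\noindent\emph{Proof of the claim.} First let $f\in\mathcal S$. Given the endpoint of a Brownian path on $[0,t]$, its time integral has variance $t^3/12$. So $Q_t$ damps a mode $e^{ijx}$, $j\ne0$, by the factor $e^{-j^2\kappa^2t^3/24}$. On the zero mode, $Q_t(f-\hat f)$ decays exponentially, by coupling two Ornstein--Uhlenbeck processes. Differentiation and \eqref{peetre} cost only powers of $t$. Hence the first integral belongs to $\mathcal S$. The second integral is a function of $u$ with second derivative $2\hat f\in\mathcal S$, and the claim follows for $f\in\mathcal S$.

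For $f=gv'$, put $\chi=-(\psi(u)/\kappa+p\psi(u)^2/\kappa^2)v(x)$. A direct computation shows that
\begin{equation}\label{last}
\Lg_0(g\chi)+gv'\in\mathcal S,\qquad \mathcal B(g\chi)\in\mathcal S.
\end{equation}
Since $\mathcal G(gv')=g\chi+\mathcal G(\Lg_0(g\chi)+gv')$, this reduces the claim to the previous case. \qed
\smallskip

\textbf{2. The expansion.} Let $f_1=\mathcal Bu=-\kappa v'$ and $f_{i+1}=\mathcal B\mathcal Gf_i$. Write $f_4=gv'+f$ with $f\in\mathcal S$, and set
\[
h=u+\e\mathcal Gf_1+\e^2\mathcal Gf_2+\e^3\mathcal Gf_3+\e^4g\chi.
\]
By \eqref{last}, $|(\Lg_0+\e\mathcal B)h|\lesssim\e^4\jp p^N\omega(u)$. Proposition~\ref{occ} holds uniformly in $|\e|\le1$. Hence, as $T\to\infty$, the expectation of $h$ at time $T$ is $O(\e^4\sqrt T)+o(\sqrt T)$. Since $\mathfrak m(f_1)=0$, \eqref{moments} gives
\[
\beta_k=\e^2\mathfrak m(f_2)+\e^3\mathfrak m(f_3)+O(\e^4).
\]

\textbf{3. The coefficients.} Write $v=\sum_jv_je^{ijx}$, so that $v_{\pm2\pi}=1/2$ and $v_{\pm4\pi}=\mp i/2$. For $F_{j,\xi,\eta}=e^{i(jx+\xi u-\eta p)}$, we have
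\[
Q_tF_{j,\xi,\eta}=e^{-\frac12\int_0^t(\xi_s^2+\eta_s^2)ds}F_{j,\xi_t,\eta_t},\qquad
\mathcal BF_{j,\xi,\eta}=(\kappa\xi+\eta)\sum_llv_lF_{j+l,\xi,\eta},
\]
where $\xi_t=\xi+\kappa jt$ and $\eta_t=\eta e^{-t}+ja(t)$. Therefore
\[
f_2=-i\kappa\sum_{j,l}j^2l\,v_jv_l\int_0^\infty(\kappa^2t+a(t))\,e^{-\frac{j^2}2\int_0^t(\kappa^2s^2+a(s)^2)ds}\,F_{j+l,\kappa jt,ja(t)}\,dt.
\]
The part with $j+l=0$ is odd under $(u,p)\mapsto(-u,-p)$, so $\mathfrak m(f_2)=0$. This part does not contribute to $\hat f_3$, because $v'$ has zero mean. Applying $\mathcal B\mathcal G$ to the remaining part and averaging, we get
\[
\hat f_3(u)=-i\kappa\sum_{j+l+j'=0}j^2lj'\,v_jv_lv_{j'}\int_0^\infty\!\!\int_0^\infty(\kappa^2t+a(t))(\kappa\xi+\eta)\,e^{i\xi u-R}\,dt\,ds.
\]
Here $\xi=\kappa(jt-j's)$ and $\eta=ja(t)e^{-s}-j'a(s)$, and $R$ is the sum of $\eta^2/4$ and the two damping exponents.

By Fourier inversion, integration in $u$ gives $2\pi$ times the density, at $\xi=0$, of the image of the integrand under $(t,s)\mapsto\xi$. This density is continuous, and it vanishes at zero if $jj'<0$. The only remaining terms have $j=j'=\pm2\pi$ and $l=-2j$. For them, $\xi=0$ means $s=t$, and the Jacobian is $1/(2\pi\kappa)$. On the line $s=t$, with $a=a(t)$,
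\[
\eta=-ja^2,\qquad R=4\pi^2\Big[\frac{\kappa^2t^3}3+t-a-\frac{a^2}2\Big].
\]
Each of the two terms equals $8\pi^5\int_0^\infty(\kappa^2t+a)a^2e^{-R}dt$. Hence $\mathfrak m(f_3)=\mathfrak c_k$.
\end{proof}

\end{document}
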